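\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fc}{f^{\rm c}}
\newcommand{\dg}{^\circ}

\begin{document}

\title{Acute triangles in convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{acute triangles, distribution of angles, convex position, Tur\'an's tetrahedron problem}
\subjclass[2020]{Primary 52C10, secondary 05C65, 60D05}

\begin{abstract}
Conway, Croft, Erd\H os and Guy showed that $5/9$ of the triangles spanned by a large planar set can be acute. Tur\'an's tetrahedron conjecture would imply that this is optimal. We prove that it is optimal in convex position: $n$ such points span at most $5n^3/54$ acute triangles. In convex position we also determine the least proportion of triangles with an angle at least $\al$, for infinitely many intervals of $\al$. For arbitrary planar sets we show that this proportion is $1/4$ when $90\dg<\al\le 95\dg$, and we find its exponential order as $\al\to180\dg$. The acute case for arbitrary sets remains open.
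\end{abstract}

\maketitle

\section{A sharp bound}\label{sec:1}

How many of the $\binom n3$ triangles spanned by $n$ points in the plane can be acute? This question goes back to the work of Conway, Croft, Erd\H os and Guy~\cite{CCEG} on the distribution of angles. The same work led B\'ar\'any and F\"uredi~\cite{BF} to count the triangles whose angles are all close to $60\dg$. They proved that the largest proportion is then $1/4$, and Balogh, Clemen and Lidick\'y~\cite{BCL} extended this to almost every shape. Here we allow every angle below $90\dg$.

The best known example consists of three groups $A,B,C$ of nearly equal size, lying on three short arcs. The arcs can be arranged so that all triangles of the types $ABC$, $AAB$, $BBC$ and $CCA$ are acute (see Section~\ref{sec:constr}). Their number is
\begin{equation}\label{eq:turan}
|A||B||C|+\binom{|A|}2|B|+\binom{|B|}2|C|+\binom{|C|}2|A|=\frac5{54}n^3-O(n^2),
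\end{equation}
which is $5/9+o(1)$ of all triangles. It was shown in~\cite{CCEG} that the largest proportion lies between $5/9$ and $2/3$. The problem has recently been raised again in terms of random triangles~\cite{BeFr,DR}.

Among any four points some three span a triangle that is not acute. So the acute triangles form a 3-uniform hypergraph with no tetrahedron $K_4^3$. Tur\'an conjectured in 1941 that such hypergraphs have density at most $5/9+o(1)$, and~\eqref{eq:turan} counts the edges of his example. The conjecture is open. Razborov's flag algebra bound $0.561666$~\cite{R1} has been lowered to $0.557789$ by Jeong, Park, Im, Lee and Yang~\cite{JPILY}. As far as we know, nothing better was available for acute triangles, even for points in convex position.

The three arcs above are in convex position, and we prove that among such sets they are asymptotically best.

\begin{theorem}\label{th:acute}
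Every set of $n$ points in convex position spans at most $\frac5{54}n^3$ acute triangles. For every $n$ there is such a set spanning $\frac5{54}n^3-O(n^2)$ of them.
\end{theorem}

\begin{corollary}\label{cor:random}
Three independent points with a common distribution on a closed convex curve span an acute triangle with probability at most $5/9$. The constant $5/9$ cannot be lowered.
\end{corollary}

The proof uses no computer. Its only geometric input is that a convex polygon has at most three acute angles. We average this fact over five explicit families of inscribed polygons with 4, 5, 6 and 9 vertices, weighted so that nothing is lost. We have not been able to remove the assumption of convex position from Theorem~\ref{th:acute}.

\section{Larger angles}\label{sec:2}

For $\pi/2\le\al<\pi$ let $f(n,\al)$ be the least number of triangles having an angle at least $\al$, over all planar $n$-sets with no three points on a line. Averaging over subsets shows that $f(n,\al)/\binom n3$ is nondecreasing in $n$. Let $f(\al)$ be its limit, and define $\fc(\al)$ in the same way for sets in convex position. Clearly $f(\al)\le\fc(\al)$.

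The function studied in~\cite{CCEG} is $F(\al)=f(\al)/3$, the proportion of angles rather than triangles. (Only $O(n^2)$ angles can equal $\al$, so it does not matter whether they are counted.) We know of no $\al\in[\pi/2,\pi)$ for which its value had been determined.

\begin{theorem}\label{th:convex}
Let $N\ge3$ be an integer, and let $\al\ge\pi/2$ satisfy
\[
\Big(1-\frac2N\Big)\pi<\al\le\Big(1-\frac2{N+1}\Big)\pi .
\]
Then $\fc(\al)\ge 4/N^2$. Equality holds if $N=3$ or $N$ is even.
\end{theorem}

Thus $\fc(90\dg)=4/9$, $\fc=1/4$ on $(90\dg,108\dg]$, $\fc=1/9$ on $(120\dg,\frac57 180\dg]$, and so on. On part of the first interval no convexity is needed.

\begin{theorem}\label{th:general}
If $90\dg<\al\le95\dg$, then $f(\al)=1/4$.
\end{theorem}

Any five points determine an angle of at least $108\dg$. So for $\al\le108\dg$ the triangles with all angles below $\al$ contain no $K_5^3$. This alone cannot give the value $1/4$, because Ma and Zhao~\cite{MZ} have shown that the Tur\'an density of $K_5^3$ exceeds $3/4$. Following the approach of~\cite{BF}, we find another forbidden hypergraph and apply a theorem of Baber and Talbot~\cite{BT}.

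Near $\pi$ the two functions behave very differently. By Theorem~\ref{th:convex}, $\fc(\al)$ is asymptotic to $(1-\al/\pi)^2$, while $f(\al)$ is exponentially small.

\begin{theorem}\label{th:flat}
If $k\ge3$ and $(1-\frac1{k-1})\pi<\al\le(1-\frac1k)\pi$, then
\[
\frac3{2k}\,4^{-k}\le f(\al)\le 16\cdot4^{-k}.
\]
\end{theorem}

Szekeres~\cite{Sz} proved that $2^k+1$ points determine an angle greater than $(1-1/k)\pi$. Averaging this over subsets gives a lower bound of order $8^{-k}$ only.

\section{Constructing sets with few large angles}\label{sec:constr}

The first two examples are in convex position. The first is a version of the example behind the bound $5/9$ in~\cite{CCEG}, and the third is a blow-up of the construction of Szekeres~\cite{Sz}.

\medskip
{\bf Example 1.} Fix $n$ and let $t\to0$. Take a triangle $a_0b_0c_0$ with $|c_0a_0|=|c_0b_0|=1$ and angle $\pi/2-t^3$ at $c_0$. Split $n$ as equally as possible into $|A|+|B|+|C|$, and place each group, equally spaced, on a circular arc:
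\begin{center}
\begin{tabular}{c|ccc}
group & arc starts at & centre & length\\ \hline
$A$ & $a_0$ & $b_0$ & $t^5$\\
$B$ & $b_0$ & $c_0$ & $t^6$\\
$C$ & $c_0$ & $a_0$ & $t^4$
\end{tabular}
\end{center}
The angles of a triangle of type $ABC$ differ from those of $a_0b_0c_0$ by $O(t^4)$, so the triangle is acute.

Let $u,v$ lie in the group with centre $o$, and let $w$ lie in the group that starts at $o$. The angle at $w$ is small, and $o$ projects onto the midpoint of $uv$. So $uvw$ is acute provided that the projection of $w-o$ onto the line $uv$ is shorter than $|uv|/2$.

For the type $AAB$ this holds because $|w-o|\le t^6$ and $|uv|\ge t^5/n$. For $CCA$ it holds because $|w-o|\le t^5$ and $|uv|\ge t^4/n$. For $BBC$, the vector $w-c_0$ is perpendicular to $c_0a_0$, and $uv$ is perpendicular to $c_0b_0$, both with an error $O(t^4)$ in the angle. Hence they make an angle $\pi/2+O(t^3)$ with each other. The projection has length $O(t^7)$, while $|uv|\ge t^6/n$. So all triangles counted in~\eqref{eq:turan} are acute.

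To see that the set is in convex position, take a point $u$ in the group with centre $o$ and any other point $z$ of the set. It suffices to show that $\angle zuo$ is acute. This is clear if $z$ is in the same group. Otherwise the angle tends to $0$ or $\pi/4$, except when $u\in C$ and $z\in B$, and then it is $\pi/2-t^3+O(t^4)$.

\medskip
{\bf Example 2.} Let $N=2k\ge4$ and $\al>(1-2/N)\pi$. Put $n/k$ points on each of $k$ very short, equally spaced arcs of the unit circle. The inscribed angle $\angle uvw$ equals $\pi$ minus half the length of the arc $uvw$. Unless the three points are in one group, this length is at least $2\pi/k-o(1)$, so the angle is less than $\al$. Therefore $\fc(\al)\le1/k^2=4/N^2$.

\medskip
{\bf Example 3.} Let $j\ge2$ and $\al>(1-1/j)\pi$, and let $e_i$ be the unit vector with argument $i\pi/j$. Take the $2^{j-1}m$ points $\sum_{i=1}^jt^i\xi_ie_i$, where $\xi_1,\dots,\xi_{j-1}\in\{0,1\}$ and $\xi_j\in\{1,\dots,m\}$. As $t\to0$, the direction from $v$ to $u$ tends to $\pm e_i$, where $i$ is the first index at which their coefficients differ. If $i<j$, the sign depends only on $v$ and $i$. So every angle of a triangle is at most $(1-1/j)\pi+o(1)$, unless its three vertices agree in $\xi_1,\dots,\xi_{j-1}$. A small perturbation removes the collinear triples, and we get $f(\al)\le4^{1-j}$.

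\section{A Tur\'an problem on the circle}\label{sec:turan}

Let $V$ be a cyclically ordered set of $n\ge3$ elements. A {\sl corner} is a triple $(u,v,w)$ of distinct elements in this cyclic order, with $v$ as its apex. So every 3-set gives three corners. A {\sl polygon} is a subset $\{v_1,\dots,v_m\}$ with $m\ge3$, listed in cyclic order. Its corners are the $m$ triples $(v_{i-1},v_i,v_{i+1})$, with indices taken mod $m$.

\begin{defi}
A family $\OO$ of corners is an $N$-cover if every polygon has at most $N$ corners outside $\OO$.
\end{defi}

\begin{theorem}\label{th:cover}
If $N\ge3$ and $\OO$ is an $N$-cover on $n$ elements, then
\[
|\OO|\ge\frac{2}{3N^2}\,n^3-\frac2N\,n^2=\Big(\frac4{N^2}-o(1)\Big)\binom n3 .
\]
\end{theorem}

The proof is in Sections~\ref{sec:average} and~\ref{sec:families}.

The constant is best possible for every $N$. Cut $V$ into $N$ consecutive blocks $V_1,\dots,V_N$ of size $k$. Let $\OO$ consist of the corners $(u,v,w)$ with $v,w\in V_i$ such that $u,v,w$ appear in this order in the interval $V_{i-1}\cup V_i$. Suppose that the corner of a polygon at $v\in V_i$ is outside $\OO$. Then either $v$ is the last vertex of the polygon in $V_i$, or it is the first one and the polygon misses $V_{i-1}$. Charge the corner to $V_i$ or to $V_{i-1}$ accordingly. No block is charged twice, so $\OO$ is an $N$-cover, and its size is $N\big(\binom k3+k\binom k2\big)$.

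In a 3-cover every 4-set contains a member of $\OO$. So the case $N=3$ is a special case of Tur\'an's conjecture, in complementary form. Other special cases are due to Razborov~\cite{R1,R2} and to Baber and Talbot~\cite{BT}. They concern hypergraphs with further forbidden subgraphs, or hypergraphs obtained from oriented graphs.

\medskip
{\bf Proof} of Theorem~\ref{th:convex}. Let $V$ be a set in convex position, ordered along the boundary of its convex hull. Let $\OO$ be the family of corners with $\angle uvw\ge\al$. The exterior angles of a convex polygon add up to $2\pi$, and at a corner outside $\OO$ the exterior angle exceeds $\pi-\al\ge2\pi/(N+1)$. Hence $\OO$ is an $N$-cover. Since $\al\ge\pi/2$, different members of $\OO$ belong to different triangles. Now Theorem~\ref{th:cover} gives the lower bound. For $N=3$ we have $\al=\pi/2$, so Examples 1 and 2 give the cases of equality. \qed

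\medskip
{\bf Proof} of Theorem~\ref{th:acute}. Suppose that $n$ points in convex position span $a$ acute triangles. Draw a strictly convex curve through them, and replace each point by $k$ nearby points of the curve. The new set spans at least $k^3a$ acute triangles. By the case $N=3$ just proved,
\[
k^3a\le\Big(\frac59+o(1)\Big)\binom{kn}3\qquad\text{as }k\to\infty .
\]
So $a\le\frac5{54}n^3$. The second statement is Example 1. \qed

\medskip
{\bf Proof} of Corollary~\ref{cor:random}. Let $p$ be the probability in question, and sample $n$ independent points. An arbitrarily small perturbation moves them to distinct points of a strictly convex curve, and acute triangles stay acute. So $p\binom n3\le\frac5{54}n^3$ for all $n$, which gives $p\le5/9$. The uniform distributions on the sets of Example 1 have $p\to5/9$. \qed

\section{Proof of Theorem~\ref{th:cover}}\label{sec:average}

We describe a polygon inscribed in a circle of length $2N$ by its {\sl gap sequence} $g=(g_1,\dots,g_m)$. Here $m=m(g)\ge3$, the $g_i$ are positive reals with sum $2N$, and indices are taken mod $m$. Put
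\[
\De=\{(x,y):x>0,\ y>0,\ x+y<4\}.
\]
The main step is to find a distribution of polygons whose pairs of consecutive gaps fill $\De$ exactly once.

\begin{lemma}\label{l:key}
For every $N\ge2$ there is a finite measure $\nu$ on the gap sequences with sum $2N$ such that, for every measurable $\varphi\ge0$,
\begin{equation}\label{eq:key}
\int\sum_{i=1}^{m(g)}\varphi(g_i,g_{i+1})\,d\nu(g)=\iint_\De\varphi(x,y)\,dx\,dy .
\end{equation}
\end{lemma}

We prove the lemma in the next section. Taking $\varphi=1$ gives $\int m\,d\nu=8$. Taking $\varphi(x,y)=x$ gives $2N\|\nu\|=32/3$, where $\|\nu\|$ is the total mass. Consequently
\begin{equation}\label{eq:excess}
\int(m-N)\,d\nu=8-\frac{16}3=\frac83 .
\end{equation}

Cut a circle $\Gamma$ of length $2N$ into $n$ half-open arcs of length $\la=2N/n$. Label them by the elements of $V$ in cyclic order, and write $[p]$ for the label of the arc containing $p$. For $p\in\Gamma$ and $x,y>0$ with $x+y<2N$, put $\chi(p,x,y)=0$ if $[p-x]$, $[p]$, $[p+y]$ are distinct and form a corner outside $\OO$. Put $\chi(p,x,y)=1$ otherwise.

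Fix a gap sequence $g$ and a point $p\in\Gamma$, and let $p_i=p+g_1+\dots+g_i$. These points go round the circle once. Suppose that $\chi(p_i,g_i,g_{i+1})=0$. Then $p_i$ is the only one of them in its arc, and $([p_{i-1}],[p_i],[p_{i+1}])$ is a corner of the polygon $\{[p_1],\dots,[p_m]\}$ lying outside $\OO$. This happens for at most $N$ indices $i$, so
\[
\sum_{i=1}^m\chi(p_i,g_i,g_{i+1})\ge m-N .
\]
Integrate over $p$ and then against $\nu$. Using~\eqref{eq:key} with $\varphi(x,y)=\int_\Gamma\chi(p,x,y)\,dp$, and then~\eqref{eq:excess}, we get
\begin{equation}\label{eq:lower}
\int_{\Gamma\times\De}\chi\ \ge\ \frac{16N}3 .
\end{equation}

Next we bound this integral from above. The map $(p,x,y)\mapsto(p-x,p,p+y)$ from $\Gamma\times\De$ to $\Gamma^3$ is injective and preserves measure. So each member of $\OO$ contributes at most $\la^3$.

It remains to count the triples whose labels are not distinct. We have $x+y<4\le2N-\la$. So for such a triple, one of the intervals $[p-x,p]$ and $[p,p+y]$ lies inside a single arc. Each of these two events has measure at most $n\cdot\frac{\la^2}2\cdot4=4N\la$. Comparing with~\eqref{eq:lower},
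\[
|\OO|\,\la^3+8N\la\ge\frac{16N}3 .
\]
Substituting $\la=2N/n$ gives the theorem. \qed

\section{Five families of polygons}\label{sec:families}

This section contains the proof of Lemma~\ref{l:key}. The {\sl load} of a measure $\nu$ is the sum over $i$ of the densities of the pairs $(g_i,g_{i+1})$. We need a measure with load $1$ on $\De$ and $0$ elsewhere. Null sets are ignored throughout.

\medskip
{\bf The case $N=2$.} Take the sequences $(x,y,4-x-y)$, where $(x,y)\in\De$ has density $1/3$. The map $(x,y)\mapsto(y,4-x-y)$ preserves $\De$ and area, so the load is $1$.

\medskip
{\bf From $N$ to $N+2$.} Let $\nu$ work for $N$. Given $g$, choose an index $i$ with probability $g_i/(2N)$ and put $x=g_i$. Choose $y$ uniformly in $(0,4-x)$ and put $z=4-x-y$. Replace the entry $x$ by the four entries $x,y,z,x$.

The sum grows by $4$. All old consecutive pairs survive, and the new ones are $(x,y)$, $(y,z)$ and $(z,x)$. By~\eqref{eq:key}, $x$ has density $x(4-x)/(2N)$ on $(0,4)$, so $(x,y)$ has density $x/(2N)$ on $\De$. At a point $(u,v)\in\De$ the three new pairs therefore have total density
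\[
\frac{u+(4-u-v)+v}{2N}=\frac2N .
\]
The new load is the constant $1+2/N$ on $\De$, and we divide by it.

\medskip
{\bf The case $N=3$.} We write $ij$ for the point $(i,j)$, and square brackets for a convex hull. A set is identified with its indicator function, and $X'$ is the reflection of $X$ in the line $x=y$. We use the following regions (see Figure~\ref{fig:regions}):
\begin{align*}
S&=[00,20,02], & K&=[20,30,03,02], & L&=[30,40,04,03],\\
E&=[00,10,01], & M&=[10,11,01], & R&=[10,20,11],\\
U&=[30,31,22], & W&=[30,31,40], &&\\
D&=[10,20,02], & G&=[10,20,01]. &&
\end{align*}
Then $\De=S+K+L$ and $S=E+M+R+R'$. Cutting the trapezoid $[10,20,02,01]$ along either diagonal shows that
\begin{equation}\label{eq:trap}
D+G'=D'+G=M+R+R' .
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\draw (0,0)--(4,0)--(0,4)--cycle;
\draw (2,0)--(0,2);
\draw (3,0)--(0,3);
\draw (1,0)--(0,1)--(1,1)--cycle;
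\draw (3,0)--(2,2)--(0,3);
\draw (3,0)--(3,1);
\draw (0,3)--(1,3);
\node at (0.3,0.3) {$E$};
\node at (0.68,0.68) {$M$};
\node at (1.3,0.3) {$R$};
\node at (0.3,1.3) {$R'$};
\node at (1.25,1.25) {$K$};
\node at (2.75,0.92) {$U$};
\node at (0.92,2.77) {$U'$};
\node at (3.3,0.3) {$W$};
\node at (0.3,3.3) {$W'$};
\foreach \i in {0,1,2,3,4} \node[below] at (\i,0) {\scriptsize $\i$};
\foreach \i in {1,2,3,4} \node[left] at (0,\i) {\scriptsize $\i$};
\end{tikzpicture}
\caption{The triangle $\De$. The strip $L$ consists of $U$, $W$, $U'$, $W'$ and the unlabelled triangle.}
\label{fig:regions}
\end{figure}

The measure $\nu$ is the sum of the five families below. In each of them the entries are positive affine functions of a parameter $(x,y)$, and they add up to $6$. So each consecutive pair is an affine image of $(x,y)$. Its range is found by substituting the vertices of the parameter domain, and its density is scaled by the ratio of the two areas. We list the ranges in the order $(g_1,g_2),\dots,(g_m,g_1)$.

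\medskip
{\bf Family 1.} The quadrilaterals
\[
(x,\ y,\ 6-x-2y,\ y),\qquad (x,y)\in K\text{ with density }\tfrac12 .
\]
The ranges are $K$, $L-U-W$, $L-U'-W'$, $K$, all of the same area. The load is
\[
K+L-\tfrac12(U+U')-\tfrac12(W+W').
\]

{\bf Family 2.} The pentagons
\[
\big(2-x-\tfrac y2,\ x,\ y,\ 2-y-\tfrac x2,\ 2+\tfrac{x+y}2\big),\qquad (x,y)\in S\text{ with density }\tfrac18 .
\]
The ranges are $D$, $S$, $D'$, $U'$, $U$, of areas $1,2,1,\frac12,\frac12$. The load is
\[
\tfrac18S+\tfrac14(D+D')+\tfrac12(U+U').
\]

{\bf Family 3.} The hexagons
\[
(x,\ y,\ 2-x-y,\ y,\ x,\ 4-x-y),\qquad (x,y)\in E\text{ with density }\tfrac13 .
\]
The ranges are $E$, $R'$, $R$, $E$, $W'$, $W$, all of area $\frac12$. The load is
\[
\tfrac23E+\tfrac13(R+R')+\tfrac13(W+W').
\]

{\bf Family 4.} The hexagons
\[
(2x,\ y,\ 2-x-2y,\ y,\ 4-x-y,\ y),\qquad (x,y)\in E\text{ with density }\tfrac16 .
\]
The ranges are $E+G$, $G'$, $G$, $W'$, $W$, $E+G'$. The first and last have area $1$, and the others have area $\frac12$. The load is
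\[
\tfrac16E+\tfrac14(G+G')+\tfrac16(W+W').
\]

{\bf Family 5.} The nonagons obtained by repeating
\[
(x,\ y,\ 2-x-y)
\]
three times, where $(x,y)$ has density $\frac1{216}S+\frac1{27}M$. The map $(x,y)\mapsto(y,2-x-y)$ preserves $S$, $M$ and area. So all nine pairs have this density, and the load is
\[
\tfrac1{24}S+\tfrac13M .
\]

Now add the five loads. The terms with $U,U'$ cancel, and so do those with $W,W'$. By~\eqref{eq:trap}, the terms with $D,D',G,G'$ add up to $\frac12(M+R+R')$. What remains is $K+L$ together with a load on $S$, whose values are
\begin{align*}
\text{on }E:&\quad \tfrac18+\tfrac23+\tfrac16+\tfrac1{24}=1,\\
\text{on }R\text{ and }R':&\quad \tfrac18+\tfrac12+\tfrac13+\tfrac1{24}=1,\\
\text{on }M:&\quad \tfrac18+\tfrac12+\tfrac1{24}+\tfrac13=1 .
\end{align*}
So the total load is $S+K+L=\De$. This settles $N=3$, and the lemma follows for all $N\ge2$. \qed

\section{Proof of Theorem~\ref{th:general}}\label{sec:general}

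Example 2 with $N=4$ gives $f(\al)\le1/4$. For the lower bound, let $H$ be the 3-uniform hypergraph on $\{1,\dots,6\}$ whose edges are all triples except $156$, $236$, $246$ and $345$. It is the third hypergraph in the theorem of~\cite[Section 2.4]{BT}, which is proved there by an exact flag algebra computation.

\begin{theorem}[Baber and Talbot]\label{th:BT}
A 3-uniform hypergraph on $n$ vertices with no copy of $H$ has at most $(3/4+o(1))\binom n3$ edges.
\end{theorem}

Call a triangle {\sl good} if all its angles are at most $95\dg$. By the next lemma, at most $3/4+o(1)$ of the triangles of a planar set are good. Every other triangle has an angle greater than $\al$, so Theorem~\ref{th:general} follows.

\begin{lemma}\label{l:H}
There are no points $v_1,\dots,v_6$, no three on a line, such that $v_iv_jv_k$ is good for every edge $ijk$ of $H$.
\end{lemma}

{\bf Proof.} We use two elementary facts.

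(a) {\sl If four points span four good triangles, then they form a convex quadrilateral with all angles in $[75\dg,95\dg]$, and the lines of opposite sides make an angle of at most $10\dg$.} Indeed, an interior point would give an angle of at least $120\dg$. The four angles are at most $95\dg$ and add up to $360\dg$. So each is at least $75\dg$, and any two add up to between $170\dg$ and $190\dg$.

(b) {\sl If $uvw$ is good and the lines $uv$, $uw$ make an angle of at most $\de<85\dg$, then the angle at $u$ is at most $\de$, the other two lie in $[85\dg-\de,95\dg]$, and}
\[
|uv|\le\frac{|uw|}{\sin(85\dg-\de)},\qquad |vw|\le\frac{|uw|\sin\de}{\sin(85\dg-\de)} .
\]
Indeed, the angle at $u$ cannot be $180\dg-\de$ or more, and the rest is the law of sines.

Suppose that the six points exist. Fact (a) applies to the index sets $1234$, $1235$, $1245$ and $1346$.

We claim first that $v_3,v_4,v_5$ lie on the same side of the line $v_1v_2$. Otherwise two of them, $x$ and $y$, lie on one side and the third, $z$, lies on the other. We may assume that the quadrilateral $v_1v_2yx$ has its vertices in this order. Then $\angle v_2v_1x$ and $\angle v_1v_2y$ are at least $75\dg$. The segment $v_1v_2$ is a diagonal of both $v_1xv_2z$ and $v_1yv_2z$. So $\angle v_2v_1z$ and $\angle v_1v_2z$ are at most $20\dg$. This gives $\angle v_1zv_2\ge140\dg$, a contradiction.

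Now name the points $v_3,v_4,v_5$ as $x,y,z$ so that $\angle v_2v_1x<\angle v_2v_1y<\angle v_2v_1z$. Then $v_1v_2xy$ and $v_1v_2yz$ are convex quadrilaterals with their vertices in these orders. Hence the angles $\angle v_2v_1y$, $\angle v_1v_2y$, $\angle v_1v_2x$ and $\angle v_2v_1z$ lie in $[75\dg,95\dg]$. It follows that $\angle v_1yv_2\le30\dg$ and $\angle xv_2y\le20\dg$. By the law of sines and (b),
\[
|v_1v_2|\le\frac{\sin30\dg}{\sin75\dg}\,|v_2y|\le\frac{\sin30\dg}{\sin75\dg\sin65\dg}\,|v_2x|<\sin35\dg\,|v_2x| .
\]
So $\angle v_1xv_2\le35\dg$, and by symmetry $\angle v_1zv_2\le35\dg$. Applying (b) with $\de=35\dg$, we get for $i=3,4,5$
\begin{equation}\label{eq:far}
\angle v_2v_1v_i,\ \angle v_1v_2v_i\in[50\dg,95\dg],\qquad |v_1v_2|\le\frac{\sin35\dg}{\sin50\dg}\,|v_2v_i|<0.75\,|v_2v_i| .
\end{equation}

In particular $\angle v_3v_1v_4\le45\dg$. This is too small to be an angle of the quadrilateral on $v_1,v_3,v_4,v_6$, so $v_3v_4$ is not a diagonal there. Thus $v_3v_4$ and $v_1v_6$ are opposite sides. Also $v_1v_2$ and $v_3v_4$ are opposite sides of the quadrilateral on $v_1,v_2,v_3,v_4$. By (a), the lines $v_1v_2$ and $v_1v_6$ make an angle of at most $20\dg$. The triangle $v_1v_2v_6$ is good, so (b) gives
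\[
\angle v_1v_2v_6\in[65\dg,95\dg],\qquad |v_2v_6|\le\frac{\sin20\dg}{\sin65\dg}\,|v_1v_2| .
\]
The lines $v_2v_5$ and $v_2v_6$ deviate from the normal of $v_1v_2$ by at most $40\dg$ and $25\dg$, respectively. So they make an angle of at most $65\dg$. The triangle $v_2v_5v_6$ is good, and (b) gives
\[
|v_2v_5|\le\frac{|v_2v_6|}{\sin20\dg}\le\frac{|v_1v_2|}{\sin65\dg}<1.11\,|v_1v_2| .
\]
This contradicts~\eqref{eq:far}. \qed

\section{Proof of Theorem~\ref{th:flat}}\label{sec:flat}

The upper bound is Example 3 with $j=k-1$. For the lower bound we adapt the labelling of points by binary strings from~\cite{Sz}.

Write $u\to_iv$ if the argument of $v-u$ lies in $[(i-1)\pi/k,\,i\pi/k)$, where $1\le i\le k$. Every pair of points is related in exactly one way. Let $a_i(v)$ be the number of $u$ with $u\to_iv$, and let $b_i(v)$ be the number of $w$ with $v\to_iw$. If $u\to_iv\to_iw$, then $\angle uvw>(1-1/k)\pi\ge\al$. Put $s(v)=\sum_i\min\{a_i(v),b_i(v)\}$. By the Cauchy--Schwarz inequality, the number of triangles with an angle at least $\al$ is at least
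\begin{equation}\label{eq:paths}
\sum_v\sum_{i=1}^ka_i(v)b_i(v)\ge\frac1k\sum_vs(v)^2\ge\frac1{kn}\Big(\sum_vs(v)\Big)^2 .
\end{equation}

Label $v$ by the string whose $i$th digit is $0$ if $a_i(v)\le b_i(v)$, and $1$ otherwise. Suppose that $u\to_iv$ and that $u,v$ have the same label. If the $i$th digit is $0$, this pair is counted in $a_i(v)$, which is a term of $s(v)$. If the digit is $1$, it is counted in $b_i(u)$, which is a term of $s(u)$. So $\sum_vs(v)$ is at least the number of pairs with equal labels, which is at least $n^2/2^{k+1}-n/2$. Substituting in~\eqref{eq:paths} gives $f(\al)\ge6/(k4^{k+1})$. \qed

\section{More problems}\label{sec:more}

{\bf Remark.} Convex position gives a single cyclic order in which every polygon is convex, so that polygons can be chosen with prescribed gaps. We know no substitute for this when there are interior points. The main question of whether $f(90\dg)=4/9$ therefore remains open. By~\cite{JPILY}, $f(90\dg)\ge0.442211$.

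We expect that Theorem~\ref{th:general} holds on the whole interval given by Theorem~\ref{th:convex} for $N=4$.

\begin{conj}
$f(\al)=1/4$ for $90\dg<\al\le108\dg$.
\end{conj}

Theorem~\ref{th:cover} is asymptotically sharp for every $N$, but for odd $N\ge5$ we have no matching point set, and there we do not know $\fc(\al)$. It would also be interesting to decide whether the left side of~\eqref{eq:turan}, with groups as equal as possible, is the exact maximum in convex position for every $n$.

\begin{thebibliography}{99}

\bibitem{BT} R. Baber and J. Talbot, New Tur\'an densities for 3-graphs, {\it Electron. J. Combin.} {\bf 19}(2) (2012), P22; arXiv:1110.4287.

\bibitem{BCL} J. Balogh, F. C. Clemen and B. Lidick\'y, Maximum number of almost similar triangles in the plane, {\it Comput. Geom.} {\bf 105--106} (2022), 101880.

\bibitem{BF} I. B\'ar\'any and Z. F\"uredi, Almost similar configurations, arXiv:1805.02072.

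\bibitem{BeFr} P. C. Bellec and T. Fritz, Optimizing over iid distributions and the Beat the Average game, arXiv:2412.15179.

\bibitem{CCEG} J. H. Conway, H. T. Croft, P. Erd\H os and M. J. T. Guy, On the distribution of values of angles determined by coplanar points, {\it J. London Math. Soc.} (2) {\bf 19} (1979), 137--143.

\bibitem{DR} T. D. Drivas and M. Retakh, How doth the random triangle, arXiv:2508.18414.

\bibitem{JPILY} G. Jeong, S. Park, S. Im, J. Lee and H. Yang, A new upper bound for the Tur\'an density of the tetrahedron, arXiv:2609.27495.

\bibitem{MZ} J. Ma and Z. Zhao, Tur\'an's conjecture for complete 3-uniform hypergraphs is false, arXiv:2612.29241.

\bibitem{R1} A. A. Razborov, On 3-hypergraphs with forbidden 4-vertex configurations, {\it SIAM J. Discrete Math.} {\bf 24} (2010), 946--963.

\bibitem{R2} A. A. Razborov, On the Fon-der-Flaass interpretation of extremal examples for Tur\'an's $(3,4)$-problem, {\it Proc. Steklov Inst. Math.} {\bf 274} (2011), 247--266.

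\bibitem{Sz} G. Szekeres, On an extremum problem in the plane, {\it Amer. J. Math.} {\bf 63} (1941), 208--210.

\end{thebibliography}

\end{document}
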